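\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{ex}[definition]{Example}
\newtheorem{rem}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lem}[definition]{Lemma}
\newtheorem{coro}[definition]{Corollary}
\newtheorem{teo}[definition]{Theorem}

\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathscr A}
\newcommand{\K}{\mathscr K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\m}{\mathfrak m}
\newcommand{\Der}{\operatorname{Der}}

\title[Simple equidimensional map-germs]{Simple singularities of equidimensional map-germs: classification in any dimension and corank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the $\A$-simple map-germs $(\C^n,0)\to(\C^n,0)$ for every $n\geq3$, with no restriction on the corank. We show that each unstable one is a hypersurface section of a stable germ, and that its type is governed by the orbit of the tangent hyperplane. Open orbits give the series $A,D,E$. Orbits of codimension one give the boundary singularities $B,C,F$, except for those excluded by a resonance of weights. A single orbit of codimension two gives a doubly infinite series. As a consequence we determine which equidimensional augmentations are simple. In particular, Mond's singularity $F_4$ has equidimensional counterparts. They all have corank 2, and the first one appears for $n=4$.
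\end{abstract}

\maketitle

\section{Introduction}

The first step in understanding a class of singularities is usually to list its simple members. For germs $f\colon(\C^n,0)\to(\C^n,0)$ under the contact group $\K$, this was done by Giusti (\cite{giusti}). Under the group $\A$ of changes of coordinates in source and target, the case $n=2$ was settled by Rieger and by Rieger and Ruas (\cite{rieger,riegerruas}). In higher dimensions, germs of corank 1 were treated by Goryunov (\cite{goryunov}) and, for $n=3$, by Marar and Tari (\cite{marartari}). In corank 2, germs of low codimension were studied by Oset Sinha, Ruas and Wik Atique (\cite{extranice}), but as far as we know the simple germs have not been listed for any $n\geq3$.

Breva Ribes and Oset Sinha approach simplicity through augmentations. If $f$ has a 1-parameter stable unfolding (OPSU) $(f_t(x),t)$ and $g$ is a function, the \emph{augmentation} of $f$ by $g$ is $(x,z)\mapsto(f_{g(z)}(x),z)$. In \cite{bo1} they decide when it is simple if $f$ has codimension 1 or $g$ is a Morse function. In \cite{bo2} they list the simple augmentations of corank 1 for $n=4$, and they draw attention to a difficulty in the remaining cases: the augmentation of a codimension 2 germ by $z^3$ can be simple, as Mond's $F_4$ is (\cite{mond}), but for Rieger's germ $11_5$ it is not. We are thus led to two problems.

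\smallskip
\emph{Problem 1:} Find all simple germs $(\C^n,0)\to(\C^n,0)$, for every $n$.

\emph{Problem 2:} Decide which equidimensional augmentations are simple.
\smallskip

We solve both, in Theorem \ref{main} and Corollary \ref{aug}. Unstable simple germs of corank 2 occur in two infinite series of contact classes, $(xy,x^p+y^2)$ with $p\geq2$ and $(xy,x^p+y^3)$ with $p\geq4$, and in exactly five more classes. Two of these five first occur for $n=9$, outside Mather's nice dimensions. We deal with monogerms over $\C$, and we make no claim about the $\mu/\tau$-type conjectures of \cite{bo2}.

Section 2 describes map-germs as sections of stable germs, following Damon (\cite{damon}). This point of view has been used for classification by Houston and Wik Atique (\cite{hwa}) and in \cite{extranice}, where the existence of hyperplane sections of codimension 1 is studied. In Section 3 we show that for $n\geq3$ only hypersurface sections can be simple. We attach to them an invariant, the defect, and we treat defect zero.

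Section 4 reduces defect one to Arnold's boundary singularities, with an equivalence relation which is twisted by a rational number $\theta$. A simple boundary singularity acquires a modulus when the weight of the boundary equals $\theta$, and this is what happens with $11_5$. In Sections 5 and 6 we go through Giusti's list. Section 7 contains the classification and its consequences. The known corank 1 germs are recovered along the way.

\section{Preliminaries}

All germs are holomorphic. We refer to \cite{mnb} for the basic theory.

\begin{definition}
An $\A$-finite germ is \emph{simple} if only finitely many $\A$-classes of monogerms occur in a small representative of its versal unfolding.
\end{definition}

In \cite{bo2} the classes of multigerms are counted too. We check this stronger condition whenever we prove that a germ is simple, so Theorem \ref{main} holds with either definition. A germ which occurs in a small deformation of a simple germ is simple.

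Let $f\colon(\C^n,0)\to(\C^n,0)$ be $\A$-finite of corank $c\geq1$, and let $f_0\colon(\C^c,0)\to(\C^c,0)$ be a germ of rank zero with the same local algebra $Q$. Put $V=Q^c/df_0(Q^c)$ and $\tau=\dim V$. We identify $V$ with a space spanned by monomial vectors, including the constant ones. The projection
$$F\colon\{(x,v):f_0(x)+v(x)=0\}\longrightarrow V$$
is stable, and every equidimensional stable germ with algebra $Q$ is equivalent to $F\times\mathrm{id}_{\C^e}$ for some $e$. We write $z$ for the coordinates on $\C^e$, and $(\cO,\m)$ and $(\cO_V,\m_V)$ for the local rings of $V\times\C^e$ and $V$.

Let $u\colon(V\times\C^e,0)\to(\C^r,0)$ be a submersion whose zero set is transverse to $F\times\mathrm{id}$. We denote by $f_u$ the restriction of $F\times\mathrm{id}$ over $u^{-1}(0)$. Taking the parameters of a stable unfolding, we see that $f$ is equivalent to some $f_u$. A linear term in $z$ allows us to eliminate one variable and one equation, so we always assume that there is none. Then $r=0$ exactly when $f$ is stable, and
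$$n=\tau-r+e,\qquad \tau-r\geq c,$$
the inequality being a consequence of transversality.

Let $\Theta$ be the module of vector fields on $V$ which are liftable over $F$. The class of $f_u$ is unchanged if we multiply $u$ by an invertible matrix, or compose it with the flow of a vector field in $\cO\Theta+\sum\m\,\partial_{z_i}$. Define
$$T(u)=\cO\cdot\Theta u+\sum\cO\,\partial_{z_i}u+\langle u_1,\dots,u_r\rangle\cO^r,\qquad N(u)=\cO^r/T(u).$$

\begin{teo}[\cite{damon}]
The extended normal space $N\A_ef_u$ is isomorphic to $N(u)$, in such a way that the class of $\dot u$ corresponds to the initial velocity of the deformation $f_{u+t\dot u}$.
\end{teo}

All of this holds for multigerms, with $V$ replaced by a product. In particular, $F$ splits as $F'\times\mathrm{id}$ near any $v\in V$. The trivial factor is the \emph{orbit} of $v$, along which the contact class of the fibre is constant, and its tangent space is $\Theta(v)$.

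\begin{lem}\label{theta}
The fields in $\Theta$ vanish at $0$, and $\Theta/\m_V\Theta\cong\Der(Q)$, compatibly with any grading of $f_0$. In particular, $\Theta$ has $\tau$ generators. If $D\in\Der(Q)$ and $Df_0=Mf_0$ for a matrix $M$, then the corresponding generator has linear part $v\mapsto-D*v$, where
$$D*v=Dv-Mv.$$
\end{lem}

\begin{proof}
The local ring $\mathcal Q$ of the source of $F$ is free over $\cO_V$. The Jacobian matrix of $f_0+v$ with respect to $x$ is an injective map $\mathcal Q^c\to\mathcal Q^c$. If $\mathcal T$ is its cokernel, we have an exact sequence $0\to\Theta\to\Der(\cO_V)\to\mathcal T\to0$, whose last map is an isomorphism modulo $\m_V$. Computing $\operatorname{Tor}_1(\mathcal T,\C)$ from the two presentations gives $\Theta/\m_V\Theta\cong\ker(df_0\colon Q^c\to Q^c)=\Der(Q)$. The last statement holds because $D(f_0+v)=Dv-Mv$ in $\mathcal Q^c$.
\end{proof}

The versal unfolding of $f$ is a stable map, so if $f$ is simple then $f_0$ is $\K$-simple.

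\begin{teo}[\cite{giusti}]
The $\K$-simple germs $f_0$ are $G_5=(y^2,x^3)$, $G_7=(y^2,x^4)$ and those of Table \ref{weights}.
\end{teo}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{lllll}
\hline
Class & $f_0$ & $x,y$ & Coordinates of $V$ & Generators of $\Theta$\\
\hline
$A_{m-1}$ & $x^m$, $m\geq2$ & $1$ & $2,\dots,m$ & $0,\dots,m-2$\\[2pt]
$I_{p,q}$ & $(xy,x^p+y^q)$ & $q,p$ & $q,2q,\dots,pq$; $p+q$; & $0,q,\dots,(p-1)q$; $pq-p-q$;\\
 & $p,q\geq2$ & & $p,2p,\dots,(q-1)p$ & $p,2p,\dots,(q-1)p$\\[2pt]
$H_{m+3}$ & $(y^2-x^m,x^2y)$ & $2,m$ & $2,4,\dots,2m$; $4$; & $0,2,4,\dots,2m$;\\
 & $m\geq3$ & & $m-2,m,m+2,m+4$ & $m-2,m,m,m+2$\\[2pt]
$I_{m-1}$ & $(y^2-x^3,x^iy^j)$, $j\leq1$ & $2,3$ & $1,2,\dots,m-2$; & $0$; $2,3,\dots,m-1$;\\
 & $m=2i+3j\geq8$ & & $m$; $4,6$ & $m-6,m-4$\\
\hline
\end{tabular}
\medskip
\caption{Weights of the variables and of the coordinates, and degrees of the generators.}
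\label{weights}
\end{table}

The weights of the coordinates are read from a monomial basis of $V$. The degrees of the generators then follow by taking Poincar\'e series in $0\to\Der(Q)\to Q^c\to Q^c\to V\to0$. In all these cases $V$ has finitely many orbits.

We finish the section with three standard facts.

\begin{lem}\label{moduli}
Let $f_u$ be simple and let $\cW\subset\m\cO^r$ be a subspace of finite dimension. Then $\cW\subset T(u')$ for generic $u'\in u+\cW$ close to $u$.
\end{lem}

\begin{proof}
Only finitely many classes occur near $u$, and each one is an orbit in a jet space. Hence the class of $f_{u'}$ is constant outside a proper analytic subset. There the velocities of the family lie in $T\A_ef_{u'}$.
\end{proof}

\begin{lem}\label{trivial}
Let $u_t$ be a family with $0<\dim N(u_t)<\infty$. If $\partial_tu_t\in T(u_t)$, with coefficients holomorphic in $t$, then the class of $f_{u_t}$ is locally constant.
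\end{lem}

\begin{proof}
The hypothesis gives a liftable vector field $\partial_t+\xi_t$ tangent to $\{u_t=0\}$. Its flow preserves the unstable points, which are isolated, so it preserves the $t$-axis.
\end{proof}

\begin{lem}\label{unique}
If $r=1$, the pair formed by the stable germ and the hypersurface $u^{-1}(0)$ is determined up to isomorphism by the class of $f_u$. Hence the augmentation of $f_u$ by a quasi-homogeneous function does not depend on the OPSU.
\end{lem}

\begin{proof}
Two OPSUs of the same germ are the restrictions of a 2-parameter unfolding over $\{t_1=0\}$ and $\{t_2=0\}$. As they are stable, there is a liftable vector field transverse to both hyperplanes. Its flow identifies them and fixes their intersection. The augmentation by $g$ is $f_{u-g}$. A unit which multiplies $u$ can be moved to $g$, and then absorbed by rescaling the variables of $g$.
\end{proof}

\section{One-parameter stable unfoldings and the defect}

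\begin{prop}\label{opsu}
If $f_u$ is simple and $n\geq3$, then $r\leq1$.
\end{prop}

\begin{proof}
Suppose that $r\geq2$. Let $\cW$ consist of the $r$-tuples of sums of a linear form in $v$ and a quadratic form in $z$. For generic $u'\in u+\cW$, the fields $\partial_{z_i}$ applied to $u'$ give independent linear terms in $z$. So by Lemma \ref{moduli}
$$\cW\subset\cO\cdot\Theta u'+\sum\m\,\partial_{z_i}u'+\langle u'\rangle\cO^r.$$
Project this inclusion onto $\cW$, discarding all other monomials. The only contributions come from the $\tau$ generators of $\Theta$, the $e^2$ fields $z_j\partial_{z_i}$ and the $r^2$ constant matrices. Therefore
$$r\tau+re(e+1)/2\leq\tau+e^2+r^2.$$
Since $r\geq2$, this gives $(r-1)(\tau-r-1)+e\leq1$. As $\tau-r\geq1$, we get $n=\tau-r+e\leq2$.
\end{proof}

From now on $r=1$, and $n$ is arbitrary. The linear part of $u$ is a non-zero form $\lambda\in V^*$.

\begin{definition}
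Two forms are \emph{equivalent} if they are related by scalars and linear parts of flows of fields in $\Theta$. The tangent space $S_\lambda$ to the class of $\lambda$ is spanned by $\lambda$ and the linear parts of the functions $\xi\lambda$, $\xi\in\Theta$. The \emph{defect} of $\lambda$, and of $f_u$, is the codimension of $S_\lambda$ in $V^*$.
\end{definition}

By Lemma \ref{unique}, the defect is an invariant of $f_u$. The forms of defect zero make up a connected open set, possibly empty, so they are all equivalent. In general, let $w=(w_1,\dots,w_\delta)$ be a basis of a complement of $S_\lambda$. Then every form close to $\lambda$ is equivalent to some $\lambda+\eta\cdot w$, with $\eta\in\C^\delta$ small. These remarks and the next lemma apply to multigerms as well.

\begin{lem}\label{reduce}
If $f_u$ is $\A$-finite, it is equivalent to $f_{\lambda+h}$ for some $h=h(w,z)\in\m^2$. Moreover, $N(\lambda+h)$ is spanned by functions of $(w,z)$.
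\end{lem}

\begin{proof}
Let $k\geq2$, $\phi\in\m^{k-1}$ and $\xi\in\Theta$. Modulo $\m^{k+1}$, the flow of $\phi\xi$ adds $\phi\,\xi\lambda$ to $u$, and multiplication by $1+\phi$ adds $\phi\lambda$. So the non-linear terms in the ideal generated by $S_\lambda$ can be removed one degree at a time, and finite determinacy ends the process. The linear parts of the elements of $T(\lambda+h)$ include $S_\lambda$, which gives the second statement.
\end{proof}

Thus $f_{\lambda+h}$ has a versal deformation of the form $\lambda+h_t(w,z)$. At an unstable point $(v,z)$ of this deformation, put $\eta=\partial h_t/\partial w$. Then $(v,\eta)$ lies near the origin in
$$L=\{(v,\eta)\in V\times\C^\delta:\ \lambda+\eta\cdot w\text{ annihilates }\Theta(v)\},$$
and the defect of the multigerm at that point depends only on $(v,\eta)$.

\begin{lem}\label{drop}
Suppose that a torus $\mathbb T$ of symmetries of $F$ acts linearly on $V$, with $\lambda$ and the $w_i$ as eigenvectors. Let it act on $\eta_i$ as on $\lambda/w_i$. Then the defect at a point $(v,\eta)\in L$ near the origin is at most $\delta-\dim\mathbb T\cdot(v,\eta)$.
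\end{lem}

\begin{proof}
Lift the fields of $\Theta$ to the projectivized cotangent bundle $\mathbb PT^*V$. By the local splitting of $F$, their values at a conormal direction of defect $\delta'$ span a space of dimension $\tau-1-\delta'$. The points $(v,[\lambda+\eta\cdot w])$, for all $(v,\eta)$, form a submanifold of codimension $\tau-1-\delta$. The lifted fields span its normal space at the origin, and hence nearby. The fields which generate $\mathbb T$ are tangent to it. Therefore $\tau-1-\delta'\geq\tau-1-\delta+\dim\mathbb T\cdot(v,\eta)$.
\end{proof}

Germs of defect zero are the germs of codimension 1 and their augmentations. The following statement is therefore essentially that of \cite{bo1}.

\begin{prop}\label{zero}
Let $f_0$ be $\K$-simple and let $\lambda$ have defect zero. Then $f_{\lambda+g(z)}$ is simple if and only if $g$ is of type $A$, $D$ or $E$. In that case its codimension is $\mu(g)$. If $e=0$, we regard $g=0$ as being of type $A_1$.
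\end{prop}

\begin{proof}
Setting $v=0$ maps $N(\lambda+g)$ onto the Tjurina algebra of $g$. This is an isomorphism if $g$ is quasi-homogeneous, because $\Theta\lambda+\langle\lambda\rangle=\m_V$. A non-simple $g$ deforms to one of the families $P_8,X_9,J_{10}$. Their moduli are non-zero in the Tjurina algebra, so Lemma \ref{moduli} shows that $f_{\lambda+g}$ is not simple.

For the converse, note that $L=\{0\}$ near the origin. Indeed, a curve in $L$ through $0$ lies generically in one orbit, so $\lambda$ vanishes on it, and this contradicts $\Theta\lambda+\langle\lambda\rangle=\m_V$. Hence the unstable germs in the deformation $\lambda+g_t$ are given by the singularities of $g_t$. The stable ones fall into finitely many classes, since $f_0$ is $\K$-simple.
\end{proof}

\begin{lem}\label{node}
Suppose that $f_0$ is $\K$-simple, and that the finite scheme defined by $T(u)$ lies on a curve which is smooth or has a node. Then the multigerms in a small versal deformation of $f_u$ which are stable or of defect zero fall into finitely many classes.
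\end{lem}

\begin{proof}
The curve is a complete intersection. Extending its equations to elements of $T(u_t)$, we get curves with at most nodes. A multigerm of defect zero has the form $\lambda'+g$, and the Tjurina algebra of $g$ is a quotient of the local ring of one of these curves. So either $g$ has corank at most 1, or it has corank 2 and its cubic part is neither zero nor a cube. Thus $g$ is of type $A$ or $D$, and $\mu(g)\leq\dim N(u)$. Finally, there are finitely many contact classes, and each has at most one class of forms of defect zero.
\end{proof}

\section{Defect one and boundary singularities}

Consider functions $h(w,z)\in\m^2$, where $w$ is a single variable, up to diffeomorphisms which preserve $\{w=0\}$. Put $J(h)=\langle wh_w,h_z\rangle$, where $h_z$ stands for all the $\partial h/\partial z_i$, and let $\mu(h)$ be its colength. By Arnold's classification (\cite{arnold}), a function with $\mu(h)<\infty$ is either equivalent, up to a sum of squares in the other variables, to one of
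$$B_k=w^k\ (k\geq2),\qquad C_k=wz_1+z_1^k\ (k\geq3),\qquad F_4=w^2+z_1^3,$$
or it deforms to one of the families
\begin{equation}\label{confining}
w^3+z_1^3+twz_1^2,\qquad w^2+z_1^4+twz_1^2,\qquad z_1^2z_2+z_2^3+wz_1+twz_2.
\end{equation}
The adjacencies among the simple types are generated by $B_k\to B_{k-1}$, $C_k\to C_{k-1}$, $F_4\to B_3$ and $F_4\to C_3$, where $C_2=B_2$. We denote by $\nu$ the weight of $w$ when the normal form has weight 1:
$$\nu(B_k)=1/k,\qquad\nu(C_k)=1-1/k,\qquad\nu(F_4)=1/2.$$

In this section $f_0$ is $\K$-simple and $\lambda$ has defect one. We assume that, for some grading of $f_0$, the form $\lambda$ has weight 1 and $w$ has weight $\theta\neq0,1$. Then $\eta$ has weight $1-\theta$. Put $\kappa=\dim N(\lambda)$, computed with $e=0$. We allow $\kappa=\infty$, with $w^\infty=0$.

\begin{lem}\label{gamma}
Every point of $L\setminus\{0\}$ near the origin has defect zero. There is a weighted homogeneous function $\Gamma(w,\eta)\equiv w^\kappa \bmod w\eta$ such that, for every $h(w,z)\in\m^2$,
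\begin{equation}\label{normal}
N(\lambda+h)=\frac{\C\{w,z\}}{\langle h-\theta wh_w,\ h_z,\ \Gamma(w,h_w)\rangle}.
\end{equation}
\end{lem}

\begin{proof}
Choose homogeneous generators $E,\xi_1,\dots,\xi_{\tau-2},\xi'$ of $\Theta$, where $E$ is the Euler field, so that $E\lambda=\lambda$ and the linear parts of the $\xi_i\lambda$ form a basis of $S_\lambda$. The equations
$$\lambda+\theta\eta w=0,\qquad\xi_i\lambda+\eta\,\xi_iw=0$$
define a smooth surface with coordinates $(w,\eta)$. Let $\Gamma$ be the restriction of $\xi'\lambda+\eta\,\xi'w$ to this surface. It has weight $1+\deg\xi'$, and $L=\{\Gamma=0\}$. Both $w$ and $\eta$ have non-zero weight, so Lemma \ref{drop} gives the first statement.

Equation \eqref{normal} follows from $\xi(\lambda+h)=\xi\lambda+h_w\,\xi w$. Since $L$ contains the line $v=0$, we have $\Gamma(0,\eta)=0$. Taking $e=0$ and $h=0$ shows that $\Gamma(w,0)=w^\kappa$, after rescaling $\xi'$.
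\end{proof}

We call a simple boundary singularity \emph{resonant} if $\nu=\theta$.

\begin{teo}\label{one}
Suppose that $\Gamma$ has weight greater than $1$, and that $\kappa\geq4$ or $\theta=2/3$. Let $h\in\m^2$ with $\mu(h)<\infty$.
\begin{enumerate}
\item If $h$ is simple and not resonant, then the class of $f_{\lambda+h}$ depends only on the type of $h$, and $N(\lambda+h)=\C\{w,z\}/(J(h)+\langle w^\kappa\rangle)$. The non-resonant types $B_k$ with $k\geq\kappa$ all give the same class.
\item The germ $f_{\lambda+h}$ is simple if and only if $h$ is simple and neither $h$ nor any boundary singularity to which it is adjacent is resonant.
\end{enumerate}
\end{teo}

By finite determinacy, we may always assume $\mu(h)<\infty$ in Lemma \ref{reduce}.

\begin{proof}
If $h$ is simple, the Euler relation for its normal form gives
$$h\equiv\tilde\nu\,wh_w\mod\langle h_z\rangle,$$
for a function $\tilde\nu$ with $\tilde\nu(0)=\nu$. So the first generator in \eqref{normal} can be replaced by $(\tilde\nu-\theta)wh_w$.

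(1) Here $\tilde\nu-\theta$ is a unit, which gives the formula for $N(\lambda+h)$. Join $h$ to its normal form by a path of diffeomorphisms which preserve the boundary. Along the path we have $\partial_th_t\in J(h_t)\subset T(\lambda+h_t)$, and Lemma \ref{trivial} applies. If $k\geq\kappa$, then $w^k\in T(\lambda+tw^k+\sum z_i^2)$ for all small $t$, including $t=0$. The same lemma gives the last statement.

(2) Suppose first that $h$ is resonant of type $B$ or $C$, and let $k=\mu(h)$. The curve $h_z=0$ is smooth. On it, the functions $w$, $h_w$ and $h$ have orders $k\theta$, $k(1-\theta)$ and $k$. Hence $(\tilde\nu-\theta)wh_w$ and $\Gamma(w,h_w)$ have order greater than $k$, and $h\notin T(\lambda+h)$. This is true for all non-zero multiples of $h$, so Lemma \ref{moduli} with $\cW=\C h$ shows that $f_{\lambda+h}$ is not simple. A resonant $F_4$ is adjacent to a resonant $B_2$.

Suppose next that $h$ is not simple. If $\theta=2/3$, then $h$ deforms to the resonant type $C_3$. If $\kappa\geq4$, then $N(\lambda+h)$ maps onto $\C\{w,z\}/(J(h)+\langle h,w^4\rangle)$, which is invariant under boundary equivalence. The moduli of the families \eqref{confining} are non-zero in this algebra, because $w^4$ has weight greater than 1 in each of them. In both cases $f_{\lambda+h}$ is not simple.

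Finally, suppose that $h$ satisfies the condition in (2). By (1), the algebra $N(\lambda+h)$ is generated by one element or is a quotient of $\C\{w,z_1\}/\langle w^2,z_1^2\rangle$. So Lemma \ref{node} applies. By Lemma \ref{gamma}, the remaining points of the deformation $\lambda+h_t$ have $v=0$ and $\partial h_t/\partial w=0$. At such a point $h_t$ is one of finitely many non-resonant boundary singularities, and (1) finishes the proof.
\end{proof}

\section{Contact classes and linear forms}

We now find the linear parts of the simple germs. The class $I_{2,2}$ is left for the next section.

\begin{lem}\label{tests}
Suppose that the coordinates of $V$ have weights at least $\rho>0$, and that all the generators of $\Theta$ other than the Euler field have degree at least $\rho$. Let $W_0$ be the least weight of a coordinate. Then $f_u$ is not simple if one of the following holds for some $W$.
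\begin{enumerate}
\item[(a)] The number of coordinates of weight $\leq W$ exceeds by at least two the number of generators of degree $\leq W-W_0$.
\item[(b)] There are two monomials of weight $W$ in $\cO_V$, and all the monomials of $\lambda$ and of $\m_V^2$ have weight greater than $W-\rho$.
\end{enumerate}
\end{lem}

\begin{proof}
After adding a small quadratic form in $z$ and splitting it off, we may compute with $e=0$. This does not change $\lambda$. We apply Lemma \ref{moduli}. In case (a), let $\cW$ be spanned by the coordinates in the statement. The projection of $T(u')$ to $\cW$ is spanned by the images of $u'$ and of the $\xi u'$, for the generators $\xi$ in the statement. In case (b), let $\cW$ be spanned by the monomials of weight $W$. The projection is then spanned by the image of $u'$ alone.
\end{proof}

\begin{coro}\label{excluded}
No germ $f_u$ with $r=1$ is simple in the classes $I_{3,3}$, $I_{p,q}$ with $p,q\geq4$, $H_\mu$ with $\mu\geq7$, or $I_\mu$ with $\mu\geq9$.
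\end{coro}

\begin{proof}
We use Table \ref{weights}. The classes $I_{p,p}$, $p\geq3$, and $H_7$ have two coordinates of least weight, so (b) applies. For the other classes we use (a). For $I_{p,q}$ with $4\leq q<p$ take $W=2p$; the two numbers are $\lfloor2p/q\rfloor+3$ and $\lfloor2p/q\rfloor+1$. For $H_{m+3}$ with $m\geq5$ take $W=\max(4,m-2)$; they are $\lfloor W/2\rfloor+2$ and $\lfloor W/2\rfloor$. For $I_{m-1}$ with $m\geq10$ take $W=4$; they are 5 and 3.
\end{proof}

The families $f_0+v$ for the remaining classes are given in Table \ref{families}. Each occurrence of $P_j$ stands for a polynomial in $x$ of degree at most $j$, whose coefficients are further independent coordinates of $V$. The classes $I_{3,2}$ and $I_{2,3}$ coincide, but it is convenient to have both sets of coordinates.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{llc}
\hline
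Class & $f_0+v$ & $\tau$\\
\hline
$A_{m-1}$, $m\geq3$ & $x^m+wx^{m-2}+sx^{m-3}+P_{m-4}$ & $m-1$\\
$I_{2,2}$ & $(x^2+ay+c,\ y^2+bx+d)$ & 4\\
$I_{p,2}$, $p\geq3$ & $(xy+P_0,\ x^p+y^2+sx^{p-1}+P_{p-2}+yP_0)$ & $p+2$\\
$I_{p,3}$, $p\neq3$ & $(xy+P_0,\ x^p+y^3+sx^{p-1}+wy^2+P_{p-2}+yP_0)$ & $p+3$\\
$G_5$ & $(y^2+s'x^2+P_1,\ x^3+sxy+P_1+yP_0)$ & 7\\
$H_6$ & $(y^2-x^3+P_1,\ x^2y+sx^3+P_2+yP_1)$ & 8\\
$I_7$ & $(y^2-x^3+s'x^2+P_1,\ x^4+sx^2y+P_2+yP_1)$ & 9\\
$G_7$ & $(y^2+wx^3+s'x^2+P_1,\ x^4+sx^2y+P_2+yP_1)$ & 10\\
$I_8$ & $(y^2-x^3+P_1,\ x^3y+sx^4+wx^2y+P_3+yP_1)$ & 10\\
\hline
\end{tabular}
\medskip
\caption{The stable germs which have simple hypersurface sections.}
\label{families}
\end{table}

\begin{prop}\label{forms}
The following forms have defect zero: $w$ for $A_{m-1}$; $s$ for $I_{p,2}$ and $H_6$; $s+w$ for $I_{p,3}$, $G_7$ and $I_8$; and $s+s'$ for $G_5$ and $I_7$. The following forms have defect one, with complement $w$, and satisfy the hypotheses of Theorem \ref{one}:
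$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccc}
 & A_{m-1},\ m\geq4 & I_{p,3},\ p\neq3 & G_7 & I_8\\ \hline
\lambda & s & s & s+s' & s\\
\theta & 2/3 & p/3 & -1/2 & 2\\
\kappa & (m+1)/2\ (m\text{ odd}),\ \infty\ (m\text{ even}) & \infty & \infty & 4
\end{array}
$$
Outside the class $I_{2,2}$, the linear part of every simple $f_u$ is equivalent to one of these forms.
\end{prop}

\begin{proof}
We say that a derivation $D$ \emph{sends} $\lambda$ to the form $v\mapsto\lambda(D*v)$ of Lemma \ref{theta}. The coefficient of $x^i$ in a polynomial $\alpha(x)$ is $\alpha_i$, and it is zero for $i<0$.

We will use the following remark repeatedly. A form which is the sum of a homogeneous $\lambda$ and of terms of higher weight is equivalent to forms arbitrarily close to $\lambda$. If $\lambda$ has defect zero, or is as in Lemma \ref{gamma}, such a form either is equivalent to $\lambda$ or has defect zero. By the same lemma, $\lambda+w$ has defect zero in the second case.

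In all the cases of defect one below, the generators of degree 0 send $\lambda$ to independent forms and the other generators have positive degree. So $\xi'$ has positive degree, as Theorem \ref{one} requires.

\smallskip
\emph{The class $A_{m-1}$.} Let $v_j$ be the coefficient of $x^{m-j}$. The derivation $x^{i+1}\partial_x$ sends $v_j$ to $-(i+j)v_{i+j}$. Hence $w=v_2$ has defect zero and $s=v_3$ has defect one. Transversality excludes $m=2$, and also $\lambda=s$ for $m=3$. A form which involves neither $w$ nor $s$ is excluded by Lemma \ref{tests}(b) with $W=4$.

For $\lambda=s$, the function $\Gamma$ has weight $m+1$ in the units of Table \ref{weights}. So $\kappa$ is $(m+1)/2$ or $\infty$, and it is $\infty$ for even $m$. On the orbit with distinct roots $x_i$ of multiplicities $m_i$, we have $\sum m_ix_i=0$ and $s=-\frac13\sum m_ix_i^3$. At a critical point of $s$ all the $x_i^2$ are equal. For odd $m$ this forces $v=0$, so $\kappa<\infty$.

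\smallskip
\emph{The classes $I_{p,q}$, $q=2,3$.} Write $v=(\gamma_0,\ \alpha(x)+\sum_{j=1}^{q-1}\beta_jy^j)$. On an arbitrary element of $Q^2$, the form $s$ is the coefficient of $x^{p-1}$ in the second component minus $p$ times that of $y$ in the first. If $E$ is the Euler derivation, a basis of $\Der(Q)$ is
$$x^iE\ \ (0\leq i<p),\qquad y^jE\ \ (1\leq j<q),\qquad D=y^{q-1}\partial_x+x^{p-1}\partial_y.$$
Up to non-zero factors, $x^iE$ sends $s$ to $\alpha_{p-1-i}$ and $yE$ sends it to $\gamma_0$. The derivation $D$ sends it to $(p+1)\beta_1$, and $y^2E$ sends it to 0. So $s$ has defect zero if $q=2$, and defect one if $q=3$. In the second case $\Gamma$ has weight $2p+3$, which is not a multiple of the weight $p$ of $w$. Hence $\kappa=\infty$.

Lemma \ref{tests}(b) excludes the forms without $s$ in $I_{p,2}$, $p\geq4$ (take $W=4$), and in $I_{p,3}$, $p\geq4$ (take $W=6$, $\rho=3$). In $I_{2,3}$ it excludes the forms without $w$ and $s$ (take $W=4$).

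\smallskip
\emph{The classes $H_6$ and $I_8$.} Here $f_0=(y^2-x^3,x^ky)$ with $k=2,3$. Write $v=(\gamma(x),\ \alpha(x)+y\beta(x))$. On $Q^2$, the form $s$ is the coefficient of $x^{k+1}$ in the second component minus half that of $xy$ in the first. The derivation $x^iE$ sends $s$ to a non-zero multiple of $\alpha_{k+1-i}$. The derivations $yE$, $x^3\partial_y$, $xyE$ and $x^4\partial_y$ send it to
$$2\gamma_1-4\beta_{k-2},\qquad\gamma_1+\beta_{k-2},\qquad3\gamma_0-6\beta_{k-3},\qquad\gamma_0+\beta_{k-3}.$$
This accounts for every coordinate except $\beta_{k-1}$, which has weight 2. For $k=2$, the derivation $y\partial_x-2x^2\partial_y$ sends $s$ to $-\frac92\beta_1$, so the defect is zero. For $k=3$ there is no generator of degree 1, so the defect is one. Forms without $s$ are excluded by Lemma \ref{tests}(b) with $W=2$.

For $I_8$ the weight of $\Gamma$ is 8, so $\kappa$ is $4$ or $\infty$. If it were infinite, $s$ would annihilate $\Theta(v)$ along a homogeneous curve parametrized by $w$. The coordinates of odd weight vanish on such a curve. So at a point $v\neq0$ of it we have $f_0+v=(y^2-P,yR)$, where $P,R$ are monic cubics and $PR$ has at least two distinct roots. The derivations $R\partial_y$ and $2y\partial_x+P'\partial_y$ show that $(0,\alpha)\in\Theta(v)$ for every $\alpha\in\langle R^2,\ 2PR'+P'R\rangle$ of degree at most 4. At a root of $PR$ of multiplicity $j$, the polynomial $2PR'+P'R$ has order $j-1$. Hence this ideal is generated in degree at most $6-2$, and contains a polynomial of degree exactly 4. The form $s$ does not vanish on it. Thus $\kappa=4$.

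\smallskip
\emph{The classes $G_5$ and $G_7$.} Here $f_0=(y^2,x^m)$ with $m=3,4$. We write $v$ as in the previous case, so that $s=\beta_{m-2}$. The derivations $x^iy\partial_y$, $x^{i+1}\partial_x$ and $x^{i+1}y\partial_x$ span $\Der(Q)$. They send $s+\gamma_j$ to
$$\beta_{m-2-i}-2\gamma_{j-i},\qquad(j-i)\gamma_{j-i}-(i+2)\beta_{m-2-i},\qquad-(i+2)\alpha_{m-2-i}.$$
The first two have determinant $j-3i-4\neq0$. So $s+\gamma_{m-1}$ has defect zero and $s+\gamma_{m-2}$ has defect one.

Give $(x,y)$ the weights $(3,m+1)$. Then $s$ and $\gamma_{m-1}$ are the coordinates of least weight, so every form which involves both has defect zero. For $G_7$ with the weights $(3,4)$, the coordinates $s,s'$ have weight 2, the coordinate $w$ has weight $-1$, and all the others have weight greater than 2. This takes care of the forms with $s$ and $s'$ but without $w$. It also shows that $\Gamma(w,0)=0$, since $\Gamma$ has positive weight.

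Suppose that $\lambda$ vanishes on the coordinate subspace $V_1$ of the $\gamma_j$ with $j\geq2$. A general $v_1\in V_1$ has a fibre of class $I_{m,m}$. The orbit of $v_1$ has codimension $2m$, so it is open in $V_1$. Hence the small deformation $u(v-v_1,z)$ has an unstable germ of class $I_{m,m}$, and $f_u$ is not simple by Corollary \ref{excluded}.

Suppose finally that $\lambda$ does not involve $s$. As in Lemma \ref{tests}, we may take $e=0$. In the bigrading, $\beta_{m-2-i}$, $\alpha_{m-2-i}$ and $\gamma_j$ have weights $(2+i,-1)$, $(2+i,0)$ and $(-j,2)$. Apart from the two Euler fields, the generators have non-zero degrees with non-negative entries. Let $\cW$ be spanned by $\beta_{m-3}$, $\alpha_{m-2}$, $\gamma_{m-1}$ and $s^2$. The weights show that the projection of $T(u')$ to $\cW$ is spanned by the images of $u'$ and of its two Euler derivatives. Since $\dim\cW=4$, Lemma \ref{moduli} shows that $f_u$ is not simple.

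\smallskip
\emph{The class $I_7$.} Forms without $s$ are excluded by Lemma \ref{tests}(b) with $W=2$. Forms without $s'$ are excluded by the translation used above, since the punctured $s'$-axis is an orbit of class $I_{4,4}$.

Up to scaling, the family for $I_7$ is a slice $w=\text{const}\neq0$ of the family for $G_7$. The punctured $w$-axis is an orbit, so it lies in the set $L$ of $s+s'$. By Lemma \ref{gamma}, the form $s+s'$ has defect zero for $I_7$. The generators of positive degree have degree at least 2. They generate a unipotent group which preserves the coefficients of $s$ and $s'$. The orbit of $s+s'$ under this group is open in the affine space where both coefficients are 1. Orbits of unipotent groups are closed, so it is the whole of that space. After scaling, this covers all the forms which involve $s$ and $s'$.
\end{proof}

\section{The class $I_{2,2}$}

For the family $(x^2+ay+c,\ y^2+bx+d)$, the module $\Theta$ is generated by
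\begin{align*}
E_1&=2a\partial_a-b\partial_b+2c\partial_c, & \xi_1&=8c\partial_a-8ad\partial_c+3ab^2\partial_d,\\
E_2&=-a\partial_a+2b\partial_b+2d\partial_d, & \xi_2&=8d\partial_b-8bc\partial_d+3a^2b\partial_c.
\end{align*}
The field $\xi_1$ lifts to $\xi_1+(4xy-3ab)\partial_x-2bx\partial_y$, and $\xi_2$ is obtained from it by symmetry.

By transversality, $\lambda$ involves $a$ or $b$, and we may assume that it involves $a$. Then $\lambda$ is equivalent to $a+b$, $a+d$ or $a$, which have defects 0, 1 and 2. For $\lambda=a+d$ we give $(a,b,c,d)$ the weights $(4,1,6,4)$. Theorem \ref{one} applies with $w=b$, $\theta=1/4$ and $\xi'=\xi_2$. Here $\kappa=\infty$, since $\Theta\lambda$ vanishes on the $b$-axis.

For $\lambda=a$, Lemma \ref{reduce} allows us to take $u=a+\psi(b,d,z)$. For any $u$ of this shape, eliminating $a$ and $c$ gives
\begin{equation}\label{normal22}
N(u)=\frac{\C\{b,d,z\}}{\langle2\psi+b\psi_b,\ \ \psi+2b\psi_b+2d\psi_d,\ \ 8d\psi_b-3b^3\psi\psi_d^2,\ \ \psi_z\rangle}.
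\end{equation}

\begin{prop}\label{two}
Let $u=a+\psi(b,d,z)$ define an $\A$-finite germ, and suppose that $\psi_0=\psi(b,0,z)$ lies in $\m^2$.
\begin{enumerate}
\item If $\psi\in\m^2$ and $\psi_0$ is not a Morse function, then $f_u$ is not simple.
\item If $\psi_0$ is a Morse function, then $f_u$ is equivalent to the germ given by $a+d^l+h(b,z)$, where $l\geq1$ and $h$ is $B_2$ or $C_k$. It is simple, of codimension $\mu(h)+l-1$.
\end{enumerate}
\end{prop}

\begin{proof}
Near a non-zero point of the $b$-axis we can eliminate $x$, and the family becomes
$$y^4+2dy^2+ab^2y+d^2+b^2c.$$
So the punctured $b$-axis is an orbit of class $A_3$, and on it the form $a$ is a multiple of the form $s$ of Proposition \ref{forms}. By Theorem \ref{one} with $\theta=2/3$, an $\A$-finite germ with this linear part is simple exactly when it is of type $B$, that is, when its equation restricts to a Morse function on the orbit. Applying this to the deformation $a+\psi(b-\epsilon,d,z)$ proves (1).

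For (2), consider the diffeomorphisms of the space $(b,d,z)$ which preserve $\{d=0\}$ and $\{b=d=0\}$, and put $J'=\langle b\psi_b,d\psi_b,d\psi_d,\psi_z\rangle$. By the Morse lemma with parameter $d$, one of them takes $\psi$ to $\psi_0+\phi(d)$. By \eqref{normal22}, the ideal $J'+\langle\psi\rangle$ has finite colength. Hence $\phi\neq0$ and $\mu(\psi_0)<\infty$, so $\psi$ can be taken further to $d^l+h$, with $h$ as in the statement.

The Euler relation gives $\psi\equiv\nu_1b\psi_b+\nu_2d\psi_d$ modulo $\langle d\psi_b,\psi_z\rangle$, where $\nu_1(0)=\nu(h)\geq1/2$ and $\nu_2(0)=1/l$. The third generator in \eqref{normal22} equals $8d\psi_b$ modulo $\m J'$. In terms of $b\psi_b$ and $d\psi_d$, the first two have determinant
$$\begin{vmatrix}2\nu_1+1&2\nu_2\\ \nu_1+2&\nu_2+2\end{vmatrix}=4\nu_1-3\nu_2+2,$$
which is a unit. By Nakayama's lemma, the ideal in \eqref{normal22} is $J'$. This holds along a path of diffeomorphisms joining $\psi$ to $d^l+h$, so Lemma \ref{trivial} gives the normal form. For it,
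$$N(u)=\C\{\zeta,d\}/\langle\zeta d,\ \zeta^{\mu(h)},\ d^l\rangle,$$
where $\zeta=b$ for $B_2$ and $\zeta=z_1$ for $C_k$. This gives the codimension, and shows that Lemma \ref{node} applies.

If $l=1$, simplicity follows from Theorem \ref{one}. If $l\geq2$, we must find the points of positive defect in the set $L$ of the forms $a+\eta_1b+\eta_2d$. On $L$ we have $2a=b\eta_1$ and $8c=-3ab^2\eta_2$. The weights of $b,d,\eta_1,\eta_2$ with respect to $(E_1,E_2)$ are
$$(-1,2),\qquad(0,2),\qquad(3,-3),\qquad(2,-3).$$
Any two of them are independent. By Lemma \ref{drop}, the defect is zero unless at most one of these four coordinates is non-zero. It is also zero on the punctured $\eta_1$-axis. On the punctured $d$-axis the orbit has codimension 2, and $\xi_1$ vanishes and sends $a$ to $8c$, so the defect is zero again.

There remain the points with $v=0$ and $\eta_1=0$, and the points of the $b$-axis with $\eta=0$. At all of them, the deformed function $\psi_t(b,0,z)$ has a critical point, which is still a Morse point. In the first case the germ is one of the normal forms in (2). In the second it is of class $A_3$ and type $B$. The codimension is bounded, so there are finitely many classes.
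\end{proof}

\section{Classification, consequences and examples}

A stable germ is simple if and only if its contact class is $\K$-simple. For the other germs we have the following.

\begin{teo}\label{main}
Let $n\geq3$. An unstable germ $(\C^n,0)\to(\C^n,0)$ is simple if and only if it is $\A$-equivalent to a germ $f_u$ of Table \ref{list}, in the coordinates of Table \ref{families} and with $e=n+1-\tau\geq0$. These germs are pairwise inequivalent.
\end{teo}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lllc}
\hline
Class & $u$ & Type of $g$ or $h$ & $\A_e$-codimension\\
\hline
$A_{m-1}$ ($m\geq3$) & $w+g(z)$ & $A,D,E$ & $\mu(g)$\\
$I_{2,2}$ & $a+b+g(z)$ & $A,D,E$ & $\mu(g)$\\
$I_{p,2}$ ($p\geq3$), $H_6$ & $s+g(z)$ & $A,D,E$ & $\mu(g)$\\
$I_{p,3}$ ($p\geq4$), $G_7$, $I_8$ & $s+w+g(z)$ & $A,D,E$ & $\mu(g)$\\
$G_5$, $I_7$ & $s+s'+g(z)$ & $A,D,E$ & $\mu(g)$\\
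\hline
$A_{m-1}$ ($m\geq4$) & $s+h(w,z)$ & $B_k$, with $2k\leq m+1$ if $m$ is odd & $\mu(h)$\\
$I_{2,2}$ & $a+d+h(b,z)$ & $B_2,B_3,C_k,F_4$ & $\mu(h)$\\
$I_{2,3}$ & $s+h(w,z)$ & $B_k$ & $\mu(h)$\\
$I_{p,3}$ ($p\geq4$) & $s+h(w,z)$ & $B_k,C_k,F_4$ & $\mu(h)$\\
$G_7$ & $s+s'+h(w,z)$ & $B_k,C_k,F_4$ & $\mu(h)$\\
$I_8$ & $s+h(w,z)$ & $B_2,B_3,B_4,C_k,F_4$ & $\mu(h)$\\
\hline
$I_{2,2}$ & $a+d^l+h(b,z)$, $l\geq2$ & $B_2,C_k$ & $\mu(h)+l-1$\\
\hline
\end{tabular}
\medskip
\caption{The unstable simple equidimensional germs, of defects 0, 1 and 2.}
\label{list}
\end{table}

\begin{proof}
By Proposition \ref{opsu} we may take $r=1$. The possible linear parts are given by Proposition \ref{forms} and by the beginning of Section 6. Now use Lemma \ref{reduce}. The first block of the table is Proposition \ref{zero}, and the last one is Proposition \ref{two}. The second block is Theorem \ref{one}. The only resonances are $C_3$ for $\theta=2/3$, which removes all the $C_k$ and $F_4$, and $B_4$ for $\theta=1/4$, which removes $B_k$ for $k\geq4$. The series $B_k$ ends at $k=\kappa$ when $\kappa$ is finite.

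By Lemma \ref{unique}, the defect and the contact class of $u(0,z)$ are invariants of $f_u$. Together with the local algebra and the codimension, they distinguish all the entries.
\end{proof}

\begin{ex}
The germs of class $I_{2,2}$ can be written as
\begin{equation}\label{explicit}
(x,y,b,z)\mapsto\bigl(x^2+y\,\psi(b,d,z),\ d,\ b,\ z\bigr),\qquad d=y^2+bx,
\end{equation}
since the signs do not affect the type of $\psi$. For $n=3$ the simple germs of corank 2 are exactly those with $\psi=b$, $\psi=d+b^3$ and $\psi=d^l+b^2$, $l\geq1$. Their codimensions are $1$, $3$ and $l+1$.
\end{ex}

The hypothesis $n\geq3$ was used only to obtain an OPSU, so Table \ref{list} contains all the unstable simple germs which have one. The table shows again that the augmentation of an unstable $f$ by a Morse function is simple exactly when $f$ is, and that the augmentation of a codimension 1 germ by $g$ is simple exactly when $g$ is (\cite{bo1}). It also settles the remaining case.

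\begin{coro}\label{aug}
Let $f$ be an equidimensional germ with an OPSU and with $\A_e$-codimension at least $2$. Let $g$ have a degenerate critical point. Then the augmentation of $f$ by $g$ is simple if and only if one of the following holds.
\begin{enumerate}
\item The germ $f$ is the augmentation of a codimension $1$ germ by a function $g'$. One of $g,g'$ is of type $A_2$, and the other is of type $A_2$, $A_3$ or $A_4$.
\item The function $g$ is of type $A_2$, and $f$ is a germ of defect one and type $B_2$ in one of the classes $I_{2,2}$, $I_{p,3}$ with $p\geq4$, $G_7$ or $I_8$.
\end{enumerate}
\end{coro}

\begin{proof}
Write $f=f_u$, so that the augmentation is $f_{u-g}$. Suppose that it is simple. Then $f$ is $\A$-finite, because $N(u)$ is a quotient of $N(u-g)$. Every equation in Table \ref{list} restricts to a simple function on $v=0$, so $g$ is simple, and hence quasi-homogeneous. By Lemmas \ref{unique} and \ref{reduce} we may take $u=\lambda+h$. Note that $u-g$ has the same defect as $u$.

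If the defect is zero, $h-g$ is a simple sum of two degenerate functions in separate variables. So it is $D_4$, $E_6$ or $E_8$, which is case (1). If the defect is one, $h-g$ is not a Morse function and neither is its restriction to $w=0$. So it is of type $F_4$. This forces $h=B_2$ and $g=A_2$, which is case (2). Defect two is excluded by Proposition \ref{two}(1). Conversely, in cases (1) and (2) the augmentation is in Table \ref{list}.
\end{proof}

\begin{ex}
For $n=4$ the simple augmentations of corank 2 are the germs \eqref{explicit} with
$$\psi=b+z^k,\qquad d+b^3+z^2,\qquad d^l+b^2+z^2,\qquad d+b^2+z^3,$$
where $k,l\geq1$. This completes the corank 1 list of \cite{bo2}. The last germ is a simple augmentation of a codimension 2 germ by $z^3$, like Mond's $F_4$.

The germs $11_5$ and $5_2$ considered in \cite{bo2} are given by $s+w^2$ in the classes $A_3$ and $A_4$. Their augmentations by $z^3$ come from the same boundary singularity $w^2+z^3$. The difference lies in the number $\theta$. It is $1/4$ for the class $I_{2,2}$, while in corank 1 it is $2/3$, which makes the adjacent singularity $C_3$ resonant.
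\end{ex}

\begin{thebibliography}{99}

\bibitem{arnold} V. I. Arnold, \emph{Critical points of functions on a manifold with boundary, the simple Lie groups $B_k$, $C_k$ and $F_4$ and singularities of evolutes}. Russian Math. Surveys 33:5 (1978), 99--116.

\bibitem{bo1} I. Breva Ribes and R. Oset Sinha, \emph{Simplicity of augmentations of codimension 1 germs and by Morse functions}. arXiv:2203.09223.

\bibitem{bo2} I. Breva Ribes and R. Oset Sinha, \emph{Augmentation of singularities: $\mu/\tau$-type conjectures and simplicity}. arXiv:2305.13811.

\bibitem{damon} J. Damon, \emph{$\A$-equivalence and the equivalence of sections of images and discriminants}. Singularity Theory and its Applications, Part I, Lecture Notes in Math. 1462, Springer, 1991, 93--121.

\bibitem{giusti} M. Giusti, \emph{Classification des singularit\'es isol\'ees simples d'intersections compl\`etes}. Proc. Sympos. Pure Math. 40, Part 1 (1983), 457--494.

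\bibitem{goryunov} V. V. Goryunov, \emph{Singularities of projections of full intersections}. J. Soviet Math. 27 (1984), 2785--2811.

\bibitem{hwa} K. Houston and R. Wik Atique, \emph{$\A$-classification of map-germs via ${}_V\K$-equivalence}. arXiv:1302.1104.

\bibitem{marartari} W. L. Marar and F. Tari, \emph{On the geometry of simple germs of co-rank 1 maps from $\mathbb R^3$ to $\mathbb R^3$}. Math. Proc. Cambridge Philos. Soc. 119 (1996), 469--481.

\bibitem{mond} D. Mond, \emph{On the classification of germs of maps from $\mathbb R^2$ to $\mathbb R^3$}. Proc. London Math. Soc. 50 (1985), 333--369.

\bibitem{mnb} D. Mond and J. J. Nu\~no-Ballesteros, \emph{Singularities of Mappings}. Grundlehren Math. Wiss. 357, Springer, 2020.

\bibitem{extranice} R. Oset Sinha, M. A. S. Ruas and R. Wik Atique, \emph{The extra-nice dimensions}. arXiv:1804.09414.

\bibitem{rieger} J. H. Rieger, \emph{Families of maps from the plane to the plane}. J. London Math. Soc. 36 (1987), 351--369.

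\bibitem{riegerruas} J. H. Rieger and M. A. S. Ruas, \emph{Classification of $\A$-simple germs from $k^n$ to $k^2$}. Compositio Math. 79 (1991), 99--108.

\end{thebibliography}

\end{document}
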